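\documentclass{amsart}
\usepackage{amsmath,amssymb,amsbsy}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Sp}{{\mathbb S}^{N-1}}
\newcommand{\Di}{{\mathcal D}^{1,2}(\R^N)}
\newcommand{\Q}{{\mathcal Q}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{{\mathbf p}}
\newcommand{\dd}{{\mathbf d}}
\newcommand{\nn}{{\mathbf n}}
\newcommand{\x}{{\boldsymbol\xi}}
\newenvironment{pf}{\noindent{\sc Proof}.\enspace}{\hfill$\square$\medskip}
\newenvironment{pfn}[1]{\noindent{\bf Proof of {#1}.\enspace}}{\hfill$\square$\medskip}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[Theorem]{Remark}

\begin{document}

\title[Sharp conditions for ground states with anisotropic singularities]
{Sharp conditions for ground states of critical Schr\"odinger equations with several anisotropic inverse-square singularities}
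\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent The critical Schr\"odinger equation with finitely many anisotropic inverse-square singularities is considered. A number is attached to each pole and to the point at infinity, and a ground state is shown to exist when this number is positive at a singularity of least energy. This weakens the interaction condition in a theorem of Felli and removes its assumption at infinity. The new condition is proved to be sharp for concentrating sequences. For electric dipoles it leads to necessary and sufficient conditions, and in bounded domains to a counterexample to a conjecture of Ghoussoub and Robert.
\end{abstract}
\maketitle

\section{Introduction and statement of the main results}

We study least energy solutions of the critical problem
\begin{equation}\label{eq:main}
-\Delta u-Vu=u^{2^*-1},\qquad u>0\quad\text{in }\R^N\setminus\{a_1,\dots,a_k\},
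\end{equation}
with the potential
$$
V(x)=\sum_{i=1}^kV_{h_i}(x-a_i),\qquad V_h(x):=\frac{h(x/|x|)}{|x|^2}.
$$
Here $N\geq3$, $2^*=\frac{2N}{N-2}$, the poles $a_i\in\R^N$ are distinct, and $h_i\in C^1(\Sp)$. The model case is $h_i(\theta)=\p_i\cdot\theta$, which describes a charge in the field of $k$ point dipoles with moments $\p_i$, see \cite{LL}.

The problem with one pole was treated by Terracini \cite{T}, and the problem with several poles and constant $h_i$ by Felli and Terracini \cite{FT}. For anisotropic potentials, the behavior of solutions at a pole and the positivity of the operator were analyzed in \cite{FMT2,FMT3}, and the existence of ground states in \cite{F}. A fractional version of \cite{FT} has recently appeared in \cite{MMO}. For one isotropic pole in a bounded domain we refer to \cite{GR,J}.

A \emph{ground state} is a minimizer for
$$
S(V):=\inf_{u\in\Di\setminus\{0\}}\frac{\Q(u)}{\|u\|_{2^*}^2},\qquad
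\Q(u):=\int_{\R^N}\big(|\nabla u|^2-Vu^2\big)\,dx,
$$
where $\Di$ is the completion of $C_c^\infty(\R^N)$ for the norm $\|u\|=\|\nabla u\|_2$. A multiple of the modulus of a ground state solves \eqref{eq:main}. The form $\Q$ is \emph{positive definite} if $\Q(u)\geq c\|u\|^2$ for some $c>0$. The need for this assumption is explained in \cite[Propositions 1.1 and 1.2]{F}.

We write $\Q_h$ and $S(h)$ for the form and the infimum associated with $V_h$, and $\M(h)$ for the set of nonnegative minimizers for $S(h)$ with unit $L^{2^*}$ norm. Let $\mu_1(h)$ be the first eigenvalue of $-\Delta_{\Sp}-h$ and $\psi_h$ the positive $L^2$-normalized eigenfunction. The form $\Q_h$ is positive definite exactly when $\mu_1(h)>-(\frac{N-2}2)^2$, see \cite{FMT2}, and we then set
$$
\nu_h:=\sqrt{\Big(\frac{N-2}2\Big)^2+\mu_1(h)},\qquad
\Gamma_h(x):=|x|^{-\frac{N-2}2-\nu_h}\,\psi_h\Big(\frac x{|x|}\Big).
$$
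If in addition
\begin{equation}\label{eq:terr}
\max h>0\ \text{ when }N\geq4,\qquad\int_{\Sp}h\geq0\ \text{ when }N=3,
\end{equation}
then $S(h)$ is attained and, unless $h\equiv0$, it is smaller than the Sobolev constant $S$, see \cite{T}.

We regard infinity as one more singularity. Put
$$
J:=\{1,\dots,k,\infty\},\qquad a_\infty:=\infty,\qquad h_\infty:=\sum_{i=1}^kh_i,\qquad S_*:=\min_{j\in J}S(h_j),
$$
and call $j\in J$ \emph{dominant} if $S(h_j)=S_*$. If $\Q$ is positive definite, so is every $\Q_{h_j}$ by \cite[Proposition 1.2]{FMT3}, and we abbreviate $\nu_j=\nu_{h_j}$, $\psi_j=\psi_{h_j}$, $\Gamma_j=\Gamma_{h_j}$. A translation or the Kelvin transform moves $a_j$ to the origin and turns $V$ into $V_{h_j}+W_j$ without changing $S(V)$. Explicitly,
$$
W_j(x)=\sum_{i\neq j}V_{h_i}(x+a_j-a_i)\quad(j\leq k),\qquad
W_\infty(x)=\sum_{i=1}^k\big(V_{h_i}(x-|x|^2a_i)-V_{h_i}(x)\big).
$$
These remainders satisfy
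\begin{equation}\label{eq:exp}
W_j(x)=|x|^{\beta_j-2}\big(w_j(x/|x|)+o(1)\big)\quad\text{as }x\to0,
\end{equation}
with $\beta_j=2$ and $w_j\equiv W_j(0)$ for $j\leq k$, and with $\beta_\infty=1$ and $w_\infty(\theta)=-\sum_ia_i\cdot\nabla V_{h_i}(\theta)$. In this notation the main result of \cite{F} reads as follows.

\begin{Theorem}[{\cite[Theorem 1.4]{F}}]\label{t:felli}
Let $\Q$ be positive definite, let $h_k$ satisfy \eqref{eq:terr}, and let the index $k$ be dominant. Assume that $W_k(0)>0$ if $\nu_k\geq1$, and that $\int W_k\Gamma_k^2>0$ if $\nu_k<1$. Then $S(V)$ is attained.
\end{Theorem}

As far as we know this result has not been improved; the existence theorem of \cite{MMO} has hypotheses of the same form. It says nothing when $\infty$ is the only dominant index, as happens for any two dipoles forming an acute angle. It also leaves open whether its sign condition is the right one. To settle both points we define, for $\Q$ positive definite and $j\in J$ such that $S(h_j)$ is attained,
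\begin{equation}\label{eq:mass}
m_j:=\begin{cases}
\displaystyle\int W_j\Gamma_j^2+\sup_{z\in\Di\setminus\{0\}}\frac{\big(\int W_j\Gamma_jz\big)^2}{\Q_{h_j}(z)-\int W_jz^2},&\text{if }2\nu_j<\beta_j,\\[14pt]
\displaystyle\int_{\Sp}w_j\psi_j^2,&\text{if }2\nu_j=\beta_j,\\[12pt]
\displaystyle\sup_{\phi\in\M(h_j)}\frac{\int w_j(x/|x|)\,|x|^{\beta_j-2}\phi^2}{\int|x|^{\beta_j-2}\phi^2},&\text{if }2\nu_j>\beta_j.
\end{cases}
\end{equation}

\begin{Theorem}\label{t:exist}
Let $\Q$ be positive definite and let $j\in\{1,\dots,k,\infty\}$ be such that $S(h_j)$ is attained and $m_j>0$. Then $S(V)<S(h_j)$. If $j$ is dominant, then $S(V)$ is attained and \eqref{eq:main} has a solution in $\Di$.
\end{Theorem}

At a finite pole with $\nu_j\geq1$ we have $m_j=W_j(0)$. At a finite pole with $\nu_j<1$, the number $m_j$ is strictly larger than the integral in Theorem \ref{t:felli}, unless $W_j\equiv0$. So Theorem \ref{t:exist} contains Theorem \ref{t:felli}, allows that integral to be zero or negative, and covers the case in which infinity dominates.

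The next theorem shows that, when $m_j<0$, no choice of concentrating test functions can succeed. We say that $\{u_n\}$ \emph{concentrates at} $a_j$ if $\|u_n\|_{2^*}=1$ and $\int_{\mathcal U}|u_n|^{2^*}\to1$ for every neighborhood $\mathcal U$ of $a_j$ in $\R^N\cup\{\infty\}$.

\begin{Theorem}\label{t:sharp}
Let $\Q$ be positive definite and let $j\in J$ satisfy $S(h_j)<S$ and $m_j\neq0$. There is a sequence $\{u_n\}\subset\Di$ which concentrates at $a_j$ and satisfies $\Q(u_n)\leq S(h_j)$ for all $n$ if and only if $m_j>0$.
\end{Theorem}

The first line of \eqref{eq:mass} is a variational form of the mass. The use of a mass in critical problems goes back to Schoen \cite{S} and Druet \cite{D}. Ghoussoub and Robert \cite{GR} introduced it for one isotropic pole in a bounded domain, and obtained a converse statement by blow-up analysis. Almost minimizers were studied by Frank, K\"onig and Kova\v r\'\i k \cite{FKK} for a regular potential. These works rely on explicit extremals, whereas for general $h$ we know neither uniqueness nor nondegeneracy of the elements of $\M(h)$. We work instead with the dual inequality, as in \cite{C,Lieb}. There the perturbation is given by an exact identity (Lemma \ref{l:dual}), and almost optimal functions decay at the optimal rate up to a negligible error (Proposition \ref{p:struct}).

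We now specialize to dipoles, and identify a vector $\p$ with the function $\theta\mapsto\p\cdot\theta$. The form $\Q_\p$ is positive definite if and only if $|\p|<\Lambda_N^{-1}$, where $\Lambda_N$ is the dipole Hardy constant of \cite{FMT2}. Hence $\Q$ is positive definite for all positions of the poles if $\sum_i|\p_i|<\Lambda_N^{-1}$. The function $\p\mapsto S(\p)$ is radial, concave, and smaller than $S(0)=S$ for $\p\neq0$, so it decreases strictly with $|\p|$. The dominant indices therefore correspond to the longest of the vectors $\p_1,\dots,\p_k$ and $\p_\infty=\sum_i\p_i$. We denote such a vector by $\p$, and by $x^\perp$ the component of $x$ orthogonal to $\p$. Note that $\nu_\p<\frac{N-2}2$ and $\nu_\p\to\frac{N-2}2$ as $\p\to0$. Thus $\nu_\p\geq\frac12$ forces $N\geq4$, and it holds for $N\geq 4$ if $|\p|$ is not too large.

\begin{Corollary}\label{c:dip}
Let $h_i=\p_i$, assume that $\p=\sum_i\p_i$ satisfies $|\p|\geq\max_i|\p_i|$, and let
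\begin{equation}\label{eq:tilt}
\sum_{i=1}^ka_i\cdot\p_i^\perp<0.
\end{equation}
\begin{itemize}
\item[(i)] If $\Q$ is positive definite and $\nu_\p\geq\frac12$, then $S(V)$ is attained.
\item[(ii)] If $N=3$, then $S(\e V)$ is attained for all small $\e>0$.
\end{itemize}
\end{Corollary}

Condition \eqref{eq:tilt} says that on average the dipoles lean towards the axis of their total moment. For $\nu_\p\geq\frac12$ we can also decide which families of moments admit a ground state, and the value $\frac12$ cannot be lowered.

\begin{Theorem}\label{t:place}
Let $k\geq2$ and $h_i=\p_i\neq0$.
\begin{itemize}
\item[(i)] Assume that $\nu_\p\geq\frac12$ and that $\Q$ is positive definite for at least one position of the poles. Then the poles can be placed so that $\Q$ is positive definite and $S(V)$ is attained if and only if the $\p_i$ are not all positive multiples of one vector.
\item[(ii)] Fix $\p$ with $0<\nu_\p<\frac12$ and numbers $\tau_i>0$ with $\sum_i\tau_i=1$. There is $\e>0$ such that, if $\sum_i\p_i=\p$ and $|\p_i-\tau_i\p|\leq\e$ for all $i$, then for every position of the poles $\Q$ is positive definite and $S(V)$ is not attained.
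\end{itemize}
\end{Theorem}

For two dipoles with a single dominant index, the moments have, up to relabeling, one of the two forms in the next statement.

\begin{Theorem}\label{t:two}
Let $k=2$ and fix $a_1\neq a_2$, $\p$ and $\x$. For $t>0$ consider one of the families
\begin{align*}
{\rm(a)}\quad&\p_1=t\x,\ \ \p_2=\p,&&\x\cdot\p<0,\ \ \nu_\p\geq1,&&\kappa:=\x\cdot(a_2-a_1),\\
{\rm(b)}\quad&\p_1=t\x,\ \ \p_2=\p-t\x,&&\x\cdot\p>0,\ \ \nu_\p\geq\tfrac12,&&\kappa:=\x^\perp\cdot(a_2-a_1).
\end{align*}
Let $(0,\bar t)$ be the interval on which $\Q$ is positive definite and the only dominant index is $2$ in case {\rm(a)}, $\infty$ in case {\rm(b)}. If $\kappa>0$, then $S(V)$ is attained for every $t\in(0,\bar t)$. If $\kappa<0$, there is $t^*\in(0,\bar t\,]$ such that, for $t\in(0,\bar t)$, $S(V)$ is attained if and only if $t\geq t^*$.
\end{Theorem}

In particular, if $\kappa\neq0$ and $t$ is small, a ground state exists if and only if $\kappa>0$. The case $t^*<\bar t$ does occur (Remark \ref{r:thr}), so Theorem \ref{t:sharp} cannot be turned into a general nonexistence theorem. We have no formula for $t^*$, and the case $m_j=0$ is treated only in part (Remark \ref{r:beta}).

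Finally, let $\Omega$ be a bounded smooth domain containing the poles, let $\lambda\in\R$, and let $S_\Omega(V+\lambda)$ be the infimum of $(\Q(u)-\lambda\int u^2)/\|u\|_{2^*}^2$ over $H^1_0(\Omega)\setminus\{0\}$. For $j\leq k$ put $m_j^\Omega:=W_j(0)+\lambda$ if $\nu_j\geq1$, and
$$
m_j^\Omega:=\sup\Big\{\int(W_j+\lambda)u^2-\Q_{h_j}(u-\Gamma_j):\ u-\Gamma_j\in\Di,\ u=0\text{ outside }\Omega-a_j\Big\}
$$
if $\nu_j<1$. The second range is excluded in \cite[Theorem 1.6]{F}.

\begin{Theorem}\label{t:bdd}
Let $\Q(u)-\lambda\int u^2$ be positive definite on $H^1_0(\Omega)$. Then Theorems \ref{t:exist} and \ref{t:sharp} hold for this form on $H^1_0(\Omega)$, with $S_\Omega(V+\lambda)$, $\{1,\dots,k\}$ and $m_j^\Omega$ in place of $S(V)$, $J$ and $m_j$.
\end{Theorem}

For $V=\gamma|x|^{-2}$ put $\lambda^*:=\sup\{\lambda:S_\Omega(V+\lambda)=S(\gamma)\}$. Ghoussoub and Robert conjectured that the infimum is never attained at $\lambda=\lambda^*$, see the paragraph after \cite[Theorem 3]{GR}. This is true for $N=3$ and $\gamma=0$ \cite{D}, and for a ball centered at the pole \cite{J}. It fails if the ball is moved.

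\begin{Corollary}\label{c:GR}
Let $\max\{0,(\frac{N-2}2)^2-1\}<\gamma<(\frac{N-2}2)^2$. If $\Omega$ is a ball of radius $1$ and $0\in\Omega$ is close enough to $\partial\Omega$, then $S_\Omega(\gamma|x|^{-2}+\lambda^*)$ is attained.
\end{Corollary}

Section \ref{s:min} describes how minimizing sequences can lose compactness. Theorems \ref{t:exist} and \ref{t:sharp} are proved in Sections \ref{s:int} and \ref{s:sharp}. Section \ref{s:dip} deals with dipoles and Section \ref{s:bdd} with bounded domains.

\medskip\noindent{\bf Notation.}
\begin{itemize}
\item[-] Integrals with no domain are over $\R^N$, and $\|\cdot\|_r$ is the norm of $L^r(\R^N)$.
\item[-] $q=\frac{2N}{N+2}$ is the exponent conjugate to $2^*$, and $u$ is \emph{normalized} if $\|u\|_{2^*}=1$.
\item[-] $u_\mu(x)=\mu^{-\frac{N-2}2}u(x/\mu)$ and $u^*(x)=|x|^{2-N}u(x/|x|^2)$. Both maps preserve $\|\cdot\|$, $\|\cdot\|_{2^*}$, $\Q_h$ and $\M(h)$.
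\item[-] $\Q_h(\cdot,\cdot)$ is the bilinear form of $\Q_h$, and $\mathbf 1_A$ is the indicator function of $A$.
\end{itemize}

\section{Behavior of minimizing sequences}\label{s:min}

Let $\Q_h$ be positive definite. Polar coordinates and the one-dimensional Hardy inequality give
\begin{equation}\label{eq:hardy}
\Q_h(u)\geq\nu_h^2\int\frac{u^2}{|x|^2}.
\end{equation}
If $\zeta$ is Lipschitz and $\nabla\zeta$ has compact support, then
\begin{equation}\label{eq:ims}
\Q_h(\zeta u)=\Q_h(u,\zeta^2u)+\int|\nabla\zeta|^2u^2,
\end{equation}
and the same identity holds for $\Q$. Every $\phi\in\M(h)$ is a positive solution of $-\Delta\phi-V_h\phi=S(h)\phi^{2^*-1}$. By the results of \cite{FMT2}, in the form recalled at the beginning of \cite[Section 3]{F}, there are $c_\phi,C>0$ such that
\begin{equation}\label{eq:asy}
\lim_{|x|\to\infty}\frac{\phi(x)}{\Gamma_h(x)}=c_\phi,\qquad
\frac1C\leq\frac{\phi(x)}{\min\{1,|x|^{2\nu_h}\}\,\Gamma_h(x)}\leq C\quad\text{for }x\neq0.
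\end{equation}
The next lemma is a variant of the concentration-compactness analysis in \cite{Lions} and \cite[Theorem 4.1]{F}. We prove it because we also need the case $S(V)=S_*$.

\begin{Lemma}\label{l:cc}
Assume that $\Q_{h_j}$ is positive definite for every $j\in J$.
\begin{itemize}
\item[(i)] $S(V)\leq S_*\leq S$, and $\Q$ is positive definite if and only if $S(V)>0$.
\item[(ii)] Let $S(V)>0$ and let $\{u_n\}$ be a normalized minimizing sequence with no subsequence converging in $\Di$. Then $S(V)=S_*$. If moreover $S_*<S$, a subsequence concentrates at $a_j$ for some dominant $j$.
\item[(iii)] If $\Q_h$ is positive definite and $S(h)<S$, every normalized minimizing sequence for $S(h)$ has a subsequence which converges in $\Di$ after suitable dilations.
\end{itemize}
\end{Lemma}

\begin{pf}
Dilating a function in $C_c^\infty(\R^N\setminus\{0\})$ towards $a_j$ gives $S(V)\leq S(h_j)$. Translating a test function to infinity gives $S(h_j)\leq S$.

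Take smooth functions with $\chi_0^2+\sum_{j\in J}\chi_j^2=1$, where the $\chi_j$, $j\in J$, equal $1$ near $a_j$ and are supported in small disjoint neighborhoods of these points. The function $V-V_{h_j}(\cdot-a_j)$ is bounded on the support of $\chi_j$ for $j\leq k$, and $V-V_{h_\infty}=O(|x|^{-3})$ at infinity. So \eqref{eq:ims}, Rellich's theorem and Hardy's inequality show that, if $u_n\rightharpoonup0$,
\begin{equation}\label{eq:loc}
\Q(u_n)=\|\chi_0u_n\|^2+\sum_{j=1}^k\Q_{h_j}\big((\chi_ju_n)(\cdot+a_j)\big)+\Q_{h_\infty}(\chi_\infty u_n)+o(1).
\end{equation}
The right-hand side is at least $c\|u_n\|^2+o(1)$. If $S(V)>0$, a sequence with $\|u_n\|=1$ and $\Q(u_n)\to0$ would tend weakly to zero, so no such sequence exists. The converse implication follows from Sobolev's inequality, and (i) is proved.

In (ii) we may assume that $u_n\to u$ weakly and almost everywhere. With $\alpha=\int|u|^{2^*}$, the Brezis--Lieb lemma \cite{BL} gives
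$$
S(V)=\Q(u)+\lim_n\Q(u_n-u)\geq S(V)\big(\alpha^{2/2^*}+(1-\alpha)^{2/2^*}\big).
$$
Hence $\alpha\in\{0,1\}$. If $\alpha=1$ then $\Q(u_n-u)\to0$, which is excluded, so $u=0$. The triangle inequality in $L^{2^*/2}$ and \eqref{eq:loc} give
$$
S(V)+o(1)\geq S\|\chi_0u_n\|_{2^*}^2+\sum_{j\in J}S(h_j)\|\chi_ju_n\|_{2^*}^2\geq S_*+(S-S_*)\|\chi_0u_n\|_{2^*}^2 .
$$
Thus $S(V)=S_*$. If $S_*<S$, then $\|\chi_0u_n\|_{2^*}\to0$ for every choice of the partition. Along a subsequence, $|u_n|^{2^*}dx$ then converges on $\R^N\cup\{\infty\}$ to a probability measure $\sum_{j\in J}\alpha_j\delta_{a_j}$ with $\sum_jS(h_j)\alpha_j^{2/2^*}\leq S_*$. This forces $\alpha_j=1$ for one dominant $j$.

For (iii), dilate so that $\int_{|x|<1}|u_n|^{2^*}=\frac12$ and apply (ii) to $V=V_h$.
\end{pf}

\section{Interaction estimates and proof of Theorem \ref{t:exist}}\label{s:int}

In this section and in the next one we fix $\beta>0$ and $h$ with $\Q_h$ positive definite. We write $\nu$, $\psi$, $\Gamma$, $S_0$ for $\nu_h$, $\psi_h$, $\Gamma_h$, $S(h)$. For $f\in L^q(\R^N)$, let $Gf\in\Di$ be the solution of $-\Delta v-V_hv=f$. The operator $G$ is bounded, preserves positivity, and commutes with the norm preserving dilations of the two spaces.

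We call a potential $W$ \emph{admissible} if, for some $C_0>0$ and $r_0\in(0,1]$,
\begin{align}
\|u\|_W^2:=\int|W|u^2&\leq C_0\|u\|^2&&\text{for }u\in\Di,\label{eq:W1}\\
|W(x)|&\leq C_0|x|^{\beta-2}&&\text{for }|x|<r_0.\label{eq:W2}
\end{align}
By Hardy's inequality and \eqref{eq:exp}, $W_j$ is admissible with $\beta=\beta_j$; for $j=\infty$ one checks \eqref{eq:W1} before the Kelvin transform. Put $\Q^W(u)=\Q_h(u)-\int Wu^2$. When \eqref{eq:W1} holds and $\Q^W$ is positive definite, we define for $v\in L^2(|W|dx)$
$$
R_W(v):=\sup_{z\in\Di\setminus\{0\}}\frac{\big(\int Wvz\big)^2}{\Q^W(z)},\qquad T_W(v):=\int Wv^2+R_W(v).
$$
Since $R_W(v)$ is the square of a Hilbert norm of $Wv$, both $R_W$ and $T_W$ are quadratic forms. By the Cauchy--Schwarz inequality they are bounded by $C\|v\|_W^2$.

\begin{Lemma}\label{l:dual}
Let \eqref{eq:W1} hold and let $\Q^W$ be positive definite. Then, for $f\in L^q(\R^N)$,
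\begin{equation}\label{eq:dual}
\sup_{u\neq0}\frac{\big(\int fu\big)^2}{\Q^W(u)}=\int f\,Gf+T_W(Gf).
\end{equation}
For every $\phi\in\M(h)$ there is $u\in\Di$ such that
\begin{equation}\label{eq:test}
\|u-\phi\|\leq C\|\phi\|_W,\qquad\Q^W(u)\leq S_0\|u\|_{2^*}^2-T_W(\phi).
\end{equation}
\end{Lemma}

\begin{pf}
The left-hand side of \eqref{eq:dual} is the maximum of $2\int fu-\Q^W(u)$. For $v=Gf$ and $u=v+z$,
$$
2\int fu-\Q^W(u)=\int fv+\int Wv^2+\Big(2\int Wvz-\Q^W(z)\Big).
$$
The maximum of the last bracket is $R_W(v)$, and it is reached at some $z$ with $\|z\|\leq C\|v\|_W$. This proves \eqref{eq:dual}. If $f=S_0\phi^{2^*-1}$, then $v=\phi$, and the maximizer satisfies
$$
\Q^W(u)=2\int fu-S_0-T_W(\phi)\leq S_0(2\|u\|_{2^*}-1)-T_W(\phi).
$$
This implies \eqref{eq:test}.
\end{pf}

We measure the decay of $z\in\Di$ by
$$
[z]^2:=\sup_{\rho\geq0}\,(1+\rho)^{2\nu}\int_{|x|>\rho}\Big(|\nabla z|^2+\frac{z^2}{|x|^2}\Big).
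$$
Let $A_0=\{|x|<1\}$ and $A_l=\{2^{l-1}\leq|x|<2^l\}$ for $l\geq1$.

\begin{Lemma}\label{l:decay}
We have $[Gf]\leq C\sum_{l\geq0}2^{l\nu}\|f\|_{L^q(A_l)}$. In particular $[\phi]<\infty$ for $\phi\in\M(h)$.
\end{Lemma}

\begin{pf}
It suffices to show that $z=Gf$ satisfies $[z]\leq CR^\nu\|f\|_q$ when $f$ vanishes for $|x|>R$, with $R\geq1$. For $\rho\leq2R$ the required bound follows from $\|z\|\leq C\|f\|_q$. For $|x|>R$, expand $|x|^{\frac{N-2}2}z$ in eigenfunctions of $-\Delta_{\Sp}-h$. Each coefficient is a combination of $|x|^{\pm\nu'}$ for some $\nu'\geq\nu$, and the growing power is absent because $\int z^2/|x|^2<\infty$. By Parseval's identity,
$$
\int_{|x|>\rho/2}\frac{z^2}{|x|^2}\leq\Big(\frac{2R}\rho\Big)^{2\nu}\int_{|x|>R}\frac{z^2}{|x|^2}\leq C\Big(\frac R\rho\Big)^{2\nu}\|f\|_q^2\quad\text{for }\rho\geq2R.
$$
The gradient is estimated by \eqref{eq:ims}, with $\zeta=0$ for $|x|<\rho/2$ and $\zeta=1$ for $|x|>\rho$. The last assertion follows because $\|\phi^{2^*-1}\|_{L^q(A_l)}\leq C2^{-l\nu(2^*-1)}$ by \eqref{eq:asy}.
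\end{pf}

The size of the interaction at scale $\mu\in(0,\frac12]$ is
$$
\ell(\mu):=\begin{cases}\mu^{2\nu},&\text{if }2\nu<\beta,\\ \mu^\beta|\log\mu|,&\text{if }2\nu=\beta,\\ \mu^\beta,&\text{if }2\nu>\beta.\end{cases}
$$
For $\mu>\frac12$ we put $\ell(\mu)=\ell(\frac12)$.

\begin{Lemma}\label{l:bound}
If $W$ is admissible, then $\|z_\mu\|_W^2\leq C[z]^2\ell(\mu)$ for all $\mu>0$, where $C$ depends on $W$ only through $C_0$ and $r_0$. Moreover $\int_{|x|>r}|W|z_\mu^2\leq C_r[z]^2\mu^{2\nu}$ for every $r>0$.
\end{Lemma}

\begin{pf}
If $\zeta$ is smooth, vanishes near $0$ and equals $1$ near infinity, the definition of $[z]$ gives
\begin{equation}\label{eq:outer}
\|\zeta z_\mu\|^2\leq C_\zeta[z]^2\mu^{2\nu}.
\end{equation}
With \eqref{eq:W1} this proves the second claim. For $\mu>\frac12$ the first claim follows from \eqref{eq:W1}. For $\mu\leq\frac12$ it follows from the second one, from \eqref{eq:W2}, and from
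$$
\int_{|x|<r_0}|x|^{\beta-2}z_\mu^2\leq\int_0^{1}\beta s^{\beta-1}\int_{|x|>s}\frac{z_\mu^2}{|x|^2}\,dx\,ds\leq[z]^2\int_0^1\frac{\beta s^{\beta-1}\,ds}{(1+s/\mu)^{2\nu}}\leq C[z]^2\ell(\mu).
$$
\end{pf}

For $2\nu\geq\beta$ and $\phi\in\M(h)$ we define a probability measure $\pi_\phi$ on $\Sp$. If $2\nu=\beta$, it is $\psi^2d\theta$. If $2\nu>\beta$, it is the normalized image under $x\mapsto x/|x|$ of the measure $|x|^{\beta-2}\phi^2dx$, which is finite by \eqref{eq:asy}.

\begin{Lemma}\label{l:exp}
Let $W$ be admissible, with $W(x)=|x|^{\beta-2}(w(x/|x|)+o(1))$ as $x\to0$ for a continuous $w$. Let $\phi\in\M(h)$ and $\mu\to0^+$.
\begin{itemize}
\item[(i)] If $2\nu<\beta$ and $\Q^W$ is positive definite, then $\|\Gamma\|_W<\infty$ and
$T_W(\phi_\mu)=\big(c_\phi^2T_W(\Gamma)+o(1)\big)\ell(\mu)$.
\item[(ii)] If $2\nu\geq\beta$, then $\int W\phi_\mu^2=\big(C_\phi\int_{\Sp}w\,d\pi_\phi+o(1)\big)\ell(\mu)$ with $C_\phi>0$. If in addition $\Q^W$ is positive definite, then $R_W(\phi_\mu)=o(\ell(\mu))$.
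\end{itemize}
\end{Lemma}

\begin{pf}
(i) By \eqref{eq:asy}, $\mu^{-\nu}\phi_\mu\leq C\Gamma$ and $\mu^{-\nu}\phi_\mu\to c_\phi\Gamma$ pointwise. Lemma \ref{l:bound} and Fatou's lemma give $\|\Gamma\|_W<\infty$. So the convergence holds in $L^2(|W|dx)$, where $T_W$ is continuous.

(ii) For fixed $r\leq r_0$, the region $|x|>r$ contributes $O(\mu^{2\nu})=o(\ell(\mu))$. If $2\nu>\beta$, then by dominated convergence
$$
\mu^{-\beta}\int_{|x|<r}W\phi_\mu^2=\int_{|y|<r/\mu}\mu^{2-\beta}W(\mu y)\phi^2(y)\,dy\longrightarrow\int w(y/|y|)|y|^{\beta-2}\phi^2 .
$$
If $2\nu=\beta$, the region $|x|<\mu/r$ contributes $O(\mu^\beta)$. On $\mu/r<|x|<r$ the difference $\mu^{-\beta}|x|^NW\phi_\mu^2-c_\phi^2w\psi^2$ is uniformly small when $r$ is small. The expansion follows on letting first $\mu\to0$ and then $r\to0$. Finally, $\int_{|x|<r}|W|z^2\leq Cr^\beta\|z\|^2$ by Hardy's inequality, so
$$
\Big|\int W\phi_\mu z\Big|\leq\big(Cr^{\beta/2}\ell(\mu)^{1/2}+C_r\mu^\nu\big)\|z\|.
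$$
As $r$ is arbitrary, $R_W(\phi_\mu)=o(\ell(\mu))$.
\end{pf}

\begin{pfn}{Theorem \ref{t:exist}}
Move $a_j$ to the origin and take $h=h_j$, $W=W_j$, $\beta=\beta_j$. If $2\nu<\beta$, then $m_j=T_W(\Gamma)$. Otherwise $m_j=\sup_\phi\int_{\Sp}w_j\,d\pi_\phi$. Since $m_j>0$, Lemma \ref{l:exp} provides $\phi\in\M(h)$ with $T_W(\phi_\mu)>0$ for small $\mu$. Applying \eqref{eq:test} to $\phi_\mu$ we get $S(V)<S(h_j)$. If $j$ is dominant, then $S(V)<S_*$ and Lemma \ref{l:cc}(ii) yields a minimizer. Its modulus is a minimizer too, and it is positive away from the poles by the strong maximum principle.
\end{pfn}

\section{Almost optimal functions and proof of Theorem \ref{t:sharp}}\label{s:sharp}

In this section $S_0<S$. If $\|f\|_q=1$ and $v=S_0Gf$, then
\begin{equation}\label{eq:chain}
\|v\|_{2^*}^2\leq S_0^{-1}\Q_h(v)=\int fv\leq\|v\|_{2^*}.
\end{equation}
Hence $\|v\|_{2^*}\leq1$, and the deficit $1-\int fv$ is nonnegative. Since $q<2$, the remainder $y_n$ in the next statement has an energy of smaller order than the deficit.

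\begin{Proposition}\label{p:struct}
Let $f_n\geq0$, $\|f_n\|_q=1$, $v_n=S_0Gf_n$, and assume that $\e_n:=1-\int f_nv_n\to0$. Then, along a subsequence, there are $\phi\in\M(h)$ and $\mu_n>0$ such that $\|f_n-\phi_{\mu_n}^{2^*-1}\|_q\to0$ and
$$
v_n=(\phi+z_n)_{\mu_n}+y_n,\qquad[z_n]\to0,\qquad\|y_n\|^2\leq C\e_n^{2/q}.
$$
\end{Proposition}

\begin{pf}
By \eqref{eq:chain}, $\|v_n\|_{2^*}\to1$ and $\Q_h(v_n)\to S_0$. The statement is invariant under dilations, so by Lemma \ref{l:cc}(iii) we may assume that $v_n\to\phi\in\M(h)$ in $\Di$ and prove it with $\mu_n=1$. Then $\int f_n\phi\to1$, and $f_n\to\phi^{2^*-1}$ in $L^q$ by uniform convexity.

\emph{Step 1: the set where $f_n$ is large.} The function $\frac1qf_n^q+\frac1{2^*}v_n^{2^*}-f_nv_n$ is nonnegative by Young's inequality, and its integral is at most $\e_n$. By homogeneity it is at least $cf_n^q$ on $E_n=\{f_n>2v_n^{2^*-1}\}$, with $c=c(N)>0$. Hence
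$$
\delta_n:=\|f_n\|_{L^q(E_n)}\leq C\e_n^{1/q}.
$$

\emph{Step 2: decay of $v_n$.} We use a weight in the manner of Agmon \cite{A}. Fix $\sigma$ with $\frac\nu{2^*-1}<\sigma<\nu$. For $\rho\geq R\geq1$ let $\zeta=\min\{\max\{|x|,R\},\rho\}^\sigma$, so that $|\nabla\zeta|\leq\sigma\zeta/|x|$. By \eqref{eq:ims} and \eqref{eq:hardy},
$$
\Big(1-\frac{\sigma^2}{\nu^2}\Big)\Q_h(\zeta v_n)\leq S_0\int\zeta^2f_nv_n .
$$
Therefore $\|\zeta v_n\|_{2^*}\leq C_1\|\zeta f_n\|_q$ with $C_1=(1-\sigma^2/\nu^2)^{-1}$. Splitting $\R^N$ into $\{|x|\leq R\}$, $E_n$ and the rest, we get from H\"older's inequality
$$
\|\zeta f_n\|_q\leq R^\sigma+\rho^\sigma\delta_n+2\|v_n\|_{L^{2^*}(|x|>R)}^{2^*-2}\|\zeta v_n\|_{2^*}.
$$
Since $\{v_n\}$ converges in $L^{2^*}$, we can fix $R$ so that the last coefficient is at most $1/(2C_1)$ for all $n$. Absorbing that term gives
\begin{equation}\label{eq:tail}
\|v_n\|_{L^{2^*}(|x|>\rho)}\leq C(\rho^{-\sigma}+\delta_n)
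\end{equation}
for $\rho\geq R$, and hence for all $\rho>0$.

\emph{Step 3: the decomposition.} Let $g_n$ be equal to $f_n$ on $\{\delta_n|x|^\sigma<1\}\setminus E_n$ and to $0$ elsewhere. Since $f_n\leq2v_n^{2^*-1}$ outside $E_n$, \eqref{eq:tail} gives
$$
\|f_n-g_n\|_q\leq\delta_n+C\delta_n^{2^*-1}\leq C\delta_n,\qquad\|g_n\|_{L^q(|x|>\rho)}\leq C\rho^{-\sigma(2^*-1)}\quad\text{for all }\rho>0.
$$
Thus $g_n\to\phi^{2^*-1}$ in $L^q$. As $\sigma(2^*-1)>\nu$, dominated convergence shows that
$$
\sum_{l\geq0}2^{l\nu}\|g_n-\phi^{2^*-1}\|_{L^q(A_l)}\to0 .
$$
By Lemma \ref{l:decay}, $z_n=S_0G(g_n-\phi^{2^*-1})$ and $y_n=S_0G(f_n-g_n)$ have the required properties.
\end{pf}

\begin{Proposition}\label{p:key}
\begin{itemize}
\item[(i)] Let $W$ be admissible and $\Q^W$ positive definite. Let $\{u_n\}$ concentrate at $0$, with $\Q^W(u_n)\leq S_0$. Then there are $\phi\in\M(h)$ and $\mu_n\to0$ such that $\liminf_nT_W(\phi_{\mu_n})/\ell(\mu_n)\geq0$.
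\item[(ii)] Let $W^n$ be admissible with constants independent of $n$, and let $t_n\to0^+$. Let $u_n$ be normalized, with $\Q^{t_nW^n}(u_n)\leq S_0$. Then, along a subsequence, there are $\phi\in\M(h)$ and $\mu_n>0$ such that $\liminf_n\ell(\mu_n)^{-1}\int W^n\phi_{\mu_n}^2\geq0$.
\end{itemize}
\end{Proposition}

\begin{pf}
In case (i) put $t_n=1$ and $W^n=W$. In both cases the forms $\Q^{t_nW^n}$ are uniformly positive definite for large $n$. So $T_n:=T_{t_nW^n}$ satisfies
\begin{equation}\label{eq:Tn}
\Big|T_n(v)-t_n\int W^nv^2\Big|\leq Ct_n^2\|v\|_{W^n}^2,\qquad|T_n(v)|\leq Ct_n\|v\|_{W^n}^2.
\end{equation}
Let $f_n=|u_n|^{2^*-1}$, and define $v_n$ and $\e_n$ as in Proposition \ref{p:struct}. Testing \eqref{eq:dual} with $|u_n|$ gives $S_0^{-1}\leq S_0^{-1}(1-\e_n)+S_0^{-2}T_n(v_n)$, that is,
\begin{equation}\label{eq:key}
0\leq S_0\e_n\leq T_n(v_n).
\end{equation}

We claim that $\e_n\to0$. In case (ii) this follows from \eqref{eq:Tn}. In case (i) choose $s_n\to0$ with $\|f_n\|_{L^q(|x|>s_n)}\to0$. By Lemma \ref{l:decay}, $G(f_n\mathbf 1_{\{|x|<s_n\}})$ is the dilation by $s_n$ of a function $z$ with $[z]\leq C$. Lemma \ref{l:bound} then gives $\|v_n\|_W\to0$, and the claim follows.

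We may therefore apply Proposition \ref{p:struct}. In case (i), $\{\phi_{\mu_n}\}$ concentrates at $0$, so $\mu_n\to0$. By Lemma \ref{l:bound} and \eqref{eq:W1},
$$
\|\phi_{\mu_n}\|_{W^n}^2\leq C\ell(\mu_n),\qquad\|v_n-\phi_{\mu_n}\|_{W^n}^2=o\big(\ell(\mu_n)+\e_n\big).
$$
Since $T_n$ is a quadratic form, \eqref{eq:Tn} and \eqref{eq:key} yield
$$
T_n(\phi_{\mu_n})\geq S_0\e_n-t_n\,o\big(\ell(\mu_n)+\e_n\big)\geq-t_n\,o\big(\ell(\mu_n)\big).
$$
This is (i). With the first estimate in \eqref{eq:Tn} it also gives (ii).
\end{pf}

\begin{pfn}{Theorem \ref{t:sharp}}
Move $a_j$ to the origin as before. Let $m_j>0$ and choose $\phi$ as in the proof of Theorem \ref{t:exist}. Since $\|\phi_\mu\|_W\to0$, the functions associated with $\phi_\mu$ by \eqref{eq:test} concentrate at $0$ after normalization, and their quotient is smaller than $S(h_j)$. If $m_j<0$, Lemma \ref{l:exp} shows that $T_W(\phi_\mu)/\ell(\mu)$ has a negative limit as $\mu\to0$ for every $\phi\in\M(h_j)$. By Proposition \ref{p:key}(i), no sequence as in the statement exists.
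\end{pfn}

\begin{remark}\label{r:beta}
The proofs of Theorems \ref{t:exist} and \ref{t:sharp} apply to any $\beta_j>0$ and continuous $w_j$ for which \eqref{eq:exp} holds. So if $w_j\equiv0$ one can use the next term of $W_j$. For instance, let $h_i\equiv\lambda_i$ with $0<\max_i\lambda_i<\sum_i\lambda_i\leq(\frac{N-2}2)^2-1$, and choose the origin so that $\sum_i\lambda_ia_i=0$. Then \eqref{eq:exp} holds with $\beta_\infty=2$ and $w_\infty(\theta)=\sum_i\lambda_i(4(a_i\cdot\theta)^2-|a_i|^2)$. The elements of $\M(h_\infty)$ are radial \cite{T}, hence $m_\infty=-\frac{N-4}N\sum_i\lambda_i|a_i|^2$. A ground state therefore exists if $\Q$ is positive definite and $\sum_i\lambda_i|a_i|^2<0$. This case lies outside the existence theorem of \cite{FT}.
\end{remark}

\section{The case of electric dipoles}\label{s:dip}

Fix $\p$ with $0<|\p|<\Lambda_N^{-1}$ and put $\dd=\p/|\p|$. We use the notation of Section \ref{s:int} with $h=\p$. For $u\in\Di$ and $b\in\R^N$ let
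$$
F_u(b):=\int\frac{x-b}{|x-b|^3}\,u^2(x)\,dx,\qquad\text{so that}\qquad\int V_\x(x-b)u^2=\x\cdot F_u(b).
$$
By Hardy's inequality and density, $F_u$ is continuous and vanishes at infinity. Also $F_{u_\mu}(b)=F_u(b/\mu)$. The potentials $W_{\x,b}(x):=V_\x(x-|x|^2b)-V_\x(x)$ are admissible with $\beta=1$, uniformly for bounded $\x$ and $b$, and their leading coefficient is $w(\theta)=3(\x\cdot\theta)(b\cdot\theta)-\x\cdot b$. The Kelvin transform gives
\begin{equation}\label{eq:kel}
\int W_{\x,b}\,\phi_\mu^2=\x\cdot\big(F_{\phi^*}(\mu b)-F_{\phi^*}(0)\big).
\end{equation}

\begin{Lemma}\label{l:F}
Let $\phi\in\M(\p)$ and $F=F_\phi$.
\begin{itemize}
\item[(i)] $\phi$ is invariant under the orthogonal maps fixing $\dd$, and $F(0)$ is a positive multiple of $\dd$.
\item[(ii)] $\dd\cdot F(b)<\dd\cdot F(0)$ for $b\neq0$.
\item[(iii)] If $N\geq4$, then $F(b)^\perp$ is a negative multiple of $b^\perp$, and $\x\cdot F(b)<0$ whenever $\x\cdot\dd<0<\x\cdot b$.
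\item[(iv)] If $\nu\geq\frac12$, then $\sup_b\x\cdot F(b)>0$ for every $\x\neq0$.
\item[(v)] If $\nu<\frac12$, then $\dd\cdot(F(b)-F(0))\leq-c\min\{1,|b|^{2\nu}\}$ for some $c>0$.
\end{itemize}
\end{Lemma}

\begin{pf}
(i) We use polarization, as in \cite[Lemma 4.2]{F}. Let $\nn\cdot\dd>0$ and let $x\mapsto\bar x$ be the reflection in the hyperplane $x\cdot\nn=0$. For $x\cdot\nn>0$, replace $\phi(x)$ by the larger and $\phi(\bar x)$ by the smaller of these two values. This preserves $\|\phi\|$ and $\|\phi\|_{2^*}$, see \cite{BS}, and increases $\int V_\p\phi^2$ by
$$
\int_{x\cdot\nn>0}\big(V_\p(x)-V_\p(\bar x)\big)\big(\phi^2(\bar x)-\phi^2(x)\big)^+dx .
$$
The first factor is positive, so minimality forces $\phi(x)\geq\phi(\bar x)$ for $x\cdot\nn>0$. By continuity in $\nn$, $\phi$ is invariant under all reflections with $\nn\cdot\dd=0$. If $\nn\cdot\dd>0$ it is not invariant, since otherwise the equation would make $V_\p$ invariant. Consequently
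\begin{equation}\label{eq:nF}
\nn\cdot F(b)=\int_{x\cdot\nn>0}\frac{x\cdot\nn}{|x-b|^3}\big(\phi^2(x)-\phi^2(\bar x)\big)\,dx>0\quad\text{if }\nn\cdot b=0<\nn\cdot\dd.
\end{equation}
The choice $\nn=\dd$, $b=0$ completes the proof of (i).

(ii) The potential $V_\p(\cdot-b)$ has the same infimum as $V_\p$. If (ii) failed, $\phi$ would be a positive minimizer for both, and the two equations would force the potentials to coincide.

(iii) Let $b^\perp\neq0$. By (i), $F(b)=\alpha\dd-\gamma b$ for some $\alpha,\gamma\in\R$. Taking for $\nn$ in \eqref{eq:nF} the component of $\dd$ orthogonal to $b$, we find $\alpha>0$. Let $\Sigma$ be the $(N-1)$-dimensional disc $\{y:y\cdot\dd=b\cdot\dd,\ |y^\perp|<|b^\perp|\}$. Apply the divergence theorem on $\Sigma$ to $y\mapsto(x-y)^\perp/|x-y|^3$, for $x\cdot\dd\neq b\cdot\dd$, and integrate against $\phi^2(x)\,dx$. This gives
$$
(N-1)\gamma=\frac1{|\Sigma|}\int_\Sigma K*\phi^2,\qquad K(x)=\frac{(N-1)|x|^2-3|x^\perp|^2}{|x|^5}.
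$$
For $N\geq4$ the kernel $K$ is positive almost everywhere, so $K*\phi^2$ is positive and lower semicontinuous. Hence $\gamma\geq c>0$ for $b$ in a bounded set. If $\x\cdot\dd<0<\x\cdot b$, we obtain $\x\cdot F(b)\leq-c\,\x\cdot b$. This extends to $b^\perp=0$ by continuity.

(iv) Let $|\x|=1$ and $L>0$. By Fubini's theorem,
$$
\int_{-L}^0\x\cdot F(s\x)\,ds=\int\Big(\frac1{|x|}-\frac1{|x+L\x|}\Big)\phi^2\geq\frac12\int_{|x|<L/3}\frac{\phi^2}{|x|}-CL^{1-2\nu}.
$$
On $|x|>L/3$ we have bounded the integrand by $CL|x|^{-1}|x+L\x|^{-1}\Gamma^2$ and rescaled. The right-hand side is positive for large $L$. This is clear if $\nu>\frac12$, and if $\nu=\frac12$ the last integral tends to infinity by \eqref{eq:asy}.

(v) For $|b|\geq1$ the claim follows from (i), (ii) and the decay of $F$. Let $b=\mu e$ with $|e|=1$ and $0<\mu\leq1$, and put $\varphi=\phi_{1/\mu}$, $Z=V_\p(\cdot-e)-V_\p$. Since $S(V_\p+Z)=S_0$, \eqref{eq:test} implies $T_Z(\varphi)\leq0$. In other words,
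$$
\p\cdot(F(b)-F(0))=\int Z\varphi^2\leq-R_Z(\varphi).
$$
For a small $s>0$ independent of $e$, we have $Z\geq1$ on the ball with center $e+2s\dd$ and radius $s$. On this ball $\varphi\geq c\mu^\nu$ by \eqref{eq:asy}. Testing $R_Z(\varphi)$ with a fixed bump function translated into the ball gives $R_Z(\varphi)\geq c\mu^{2\nu}$.
\end{pf}

Although $\phi$ is not explicit, the coefficient at infinity can be computed exactly.

\begin{Lemma}\label{l:A}
If $\nu\geq\frac12$ and $\phi\in\M(\p)$, then for all $\x,b\in\R^N$
$$
\int_{\Sp}\big(3(\x\cdot\theta)(b\cdot\theta)-\x\cdot b\big)\,d\pi_\phi=-\frac{N-3}{N-1}\,\x^\perp\cdot b.
$$
\end{Lemma}

\begin{pf}
The left-hand side is $\x\cdot Ab$ for a symmetric matrix $A$ with trace $3-N$. By Lemma \ref{l:F}(i) and the simplicity of $\mu_1(\p)$, the measure $\pi_\phi$ is invariant under the orthogonal maps fixing $\dd$. Hence $Ab=\alpha(b\cdot\dd)\dd+\alpha'b^\perp$. Take $\x=\dd$ and $b=\pm\dd$ in \eqref{eq:kel}. The right-hand side there is negative by Lemma \ref{l:F}(ii), so Lemma \ref{l:exp}(ii) gives $\pm\alpha\leq0$. Thus $\alpha=0$, and the trace determines $\alpha'$.
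\end{pf}

\begin{pfn}{Corollary \ref{c:dip}}
(i) The index $\infty$ is dominant and $W_\infty=\sum_iW_{\p_i,a_i}$. By Lemma \ref{l:A},
\begin{equation}\label{eq:minf}
m_\infty=-\frac{N-3}{N-1}\sum_{i=1}^ka_i\cdot\p_i^\perp .
\end{equation}
Since $N\geq4$, Theorem \ref{t:exist} applies.

(ii) Let $U$ be a normalized positive radial extremal for $S$. Then $F_U(b)=-g(|b|)\,b/|b|$, where $g\in C^1(0,\infty)$ vanishes at $0$ and at infinity, and $g>0$ because $U$ is radially decreasing. Let $r$ be a maximum point of $g$ and $b_0=-r\dd$. The differential of $F_U$ at $b_0$ is $a\mapsto-g(r)a^\perp/r$. By \eqref{eq:tilt} we can fix $s>0$ such that
$$
M:=\sum_i\p_i\cdot F_U(b_0+sa_i)>|\p|\,g(r).
$$
The test function $U(b_0+sx)$ gives $S(\e V)\leq S-\e M$. On the other hand, elements of $\M(\e\p)$ are minimizing for $S$ as $\e\to0$. By \cite{Lions} they converge to $U$ up to subsequences, translations and dilations. The quantity $\sup_b|F_u(b)|$ is invariant under translations and dilations and is continuous in $u$. Hence $S(\e\p)\geq S-\e|\p|(g(r)+o(1))$. So $0<S(\e V)<S(\e\p)$ for small $\e$, and Lemma \ref{l:cc}(ii) applies.
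\end{pfn}

\begin{pfn}{Theorem \ref{t:place}}
(i) Suppose that the $\p_i$ are positive multiples of one vector. Then $\p=\p_\infty$, and $V$ is a convex combination, with positive weights, of the potentials $V_\p(\cdot-a_i)$. Since $S(V)\leq S_0$, a positive ground state would be a minimizer for each of them. This is impossible, as in Lemma \ref{l:F}(ii).

Suppose now that they are not. Let $\phi\in\M(\p)$, $F=F_\phi$ and $M(\x)=\sup_b\x\cdot F(b)$. We claim that
\begin{equation}\label{eq:M}
\sum_{i=1}^kM(\p_i)>\p\cdot F(0).
\end{equation}
If $\p$ is one of the $\p_i$, this follows from Lemma \ref{l:F}(iv). If $\p=\sum_i\p_i$, some $\x=\p_i$ is not a positive multiple of $\dd$, and it suffices to show that $M(\x)>\x\cdot F(0)$. When $\x^\perp=0$ this follows from Lemma \ref{l:F}(i) and (iv). When $\x^\perp\neq0$, apply \eqref{eq:kel} and Lemmas \ref{l:exp}(ii) and \ref{l:A} to $\phi^*$, with $b=-\x^\perp$ and $\mu$ small.

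In the connected space of $k$-tuples $a$ of distinct points, let $\mathcal A$ be the set where $\Q$ is positive definite and $\mathcal B$ the set where $S(V)<S_0=S_*$. By Lemma \ref{l:cc}(i) these sets cover the space. The set $\mathcal B$ is open because each $F_u$ is continuous. It is nonempty by \eqref{eq:M}, since $\Q(\phi)=S_0+\p\cdot F(0)-\sum_i\p_i\cdot F(a_i)$. The set $\mathcal A$ is nonempty by assumption. To see that it is open, let $\Psi(x)=x+\sum_i\eta_i(x)(a_i'-a_i)$, where the $\eta_i\in C_c^\infty(\R^N)$ have disjoint supports and equal $1$ near $a_i$. For $a'$ close to $a$, $\Psi$ is a diffeomorphism, and the form with poles $a'$ takes at $u\circ\Psi^{-1}$ the value $\Q(u)+O(|a'-a|)\|u\|^2$. By connectedness $\mathcal A\cap\mathcal B\neq\emptyset$, and there $S(V)$ is attained by Lemma \ref{l:cc}(ii).

(ii) We first show that there is $\delta>0$ such that
\begin{equation}\label{eq:pair}
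\Q_\p(u)-\delta\,\x\cdot\big(F_u(b)-F_u(0)\big)>S_0\|u\|_{2^*}^2\quad\text{if }|\x-\dd|\leq\delta,\ b\neq0,\ u\neq0.
\end{equation}
By scaling we may take $|b|=1$. If \eqref{eq:pair} failed for each $\delta=1/n$, then after a Kelvin transform Proposition \ref{p:key}(ii) would apply with $W^n=W_{\x_n,b_n}$, $\x_n\to\dd$ and $|b_n|=1$. But \eqref{eq:kel} and Lemmas \ref{l:F}(v) and \ref{l:bound} give, for each $\phi\in\M(\p)$,
$$
\int W^n\phi_\mu^2\leq\big(-c+C|\x_n-\dd|\big)\ell(\mu)\quad\text{for all }\mu>0,
$$
which contradicts that proposition.

Fix $s>0$ so small that the numbers $\tau_i'=\tau_i-s\delta/|\p|$, $i<k$, and $\tau_k'=\tau_k-s(k-1)(1-\delta/|\p|)$ are positive. Let $\e=s\delta^2$ and $\x_i=\dd+(\p_i-\tau_i\p)/(s\delta)$, so that $|\x_i-\dd|\leq\delta$. Comparing the moments at each pole we see that
$$
V=\sum_{i=1}^k\tau_i'V_\p(\cdot-a_i)+s\sum_{i=1}^{k-1}\Big(V_\p(\cdot-a_k)+\delta V_{\x_i}(\cdot-a_i)-\delta V_{\x_i}(\cdot-a_k)\Big),
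$$
and $\sum_i\tau_i'+s(k-1)=1$. By \eqref{eq:pair}, $\Q$ is positive definite and $\Q(u)>S_0\|u\|_{2^*}^2$ for all $u\neq0$. Since $S(V)\leq S_0$, the infimum is not attained.
\end{pfn}

\begin{pfn}{Theorem \ref{t:two}}
Let $a_2=0$ and $b=a_1$. Once the dominant point $a_j$ is moved to the origin, the potential is $V_\p+tW$. In case (a), $W=V_\x(\cdot-b)$ and $m_j=t\kappa/|b|^3$. In case (b), $W=W_{\x,b}$ and $m_j=\frac{N-3}{N-1}t\kappa$ by \eqref{eq:minf}. If $\kappa>0$, Theorem \ref{t:exist} applies.

Let $\kappa<0$ and $\phi\in\M(\p)$. In case (a), $\int W\phi_\mu^2=\x\cdot F_\phi(b/\mu)$ is negative by Lemma \ref{l:F}(iii), and it tends to $\x\cdot F_\phi(0)<0$ as $\mu\to\infty$. In case (b), with $F=F_{\phi^*}$,
$$
\int W\phi_\mu^2=(\x\cdot\dd)\,\dd\cdot\big(F(\mu b)-F(0)\big)+\x^\perp\cdot F(\mu b)
$$
is negative by Lemma \ref{l:F}(ii) and (iii), and it tends to $-\x\cdot F(0)<0$. Using Lemma \ref{l:exp}(ii) for small $\mu$, we conclude in both cases that $\int W\phi_\mu^2\leq-c\,\ell(\mu)$ for all $\mu>0$, with $c=c(\phi)>0$. By Proposition \ref{p:key}(ii), $S(V)=S_0$ for small $t$. Let $t^*>0$ be the supremum of the $t\in(0,\bar t)$ for which $S(V)=S_0$.

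For $t>t^*$ a ground state exists by Lemma \ref{l:cc}(ii). For $t<t^*$, the form $\Q^{tW}$ is a convex combination, with positive weights, of $\Q_\p$ and of a form $\Q^{t'W}$ whose infimum is $S_0$. A positive normalized ground state would belong to $\M(\p)$ and satisfy $\int Wu^2=0$, which we have just excluded.

Finally let $t^*<\bar t$. Then $S(V)=S_0$ at $t=t^*$. Take $t_n\downarrow t^*$ in $(t^*,\bar t)$ and normalized $u_n$ with $\Q^{t_nW}(u_n)<S_0$. Then $\int Wu_n^2>0$, so $\Q^{t_1W}(u_n)<S_0$. Hence $\{u_n\}$ is bounded, and it is minimizing for $t=t^*$. By Theorem \ref{t:sharp} with $t=t_1$, no subsequence concentrates at the dominant point. By Lemma \ref{l:cc}(ii), a subsequence converges.
\end{pfn}

\begin{remark}\label{r:thr}
In case (a) let $N\geq5$, let $|\p|$ be small, and take $|\x|=1$, $-1<\x\cdot\dd<-\frac12$, $a_1-a_2=\x+\dd$. Then $\bar t=|\p|$ and $\kappa<0$. At $t=\bar t$ the index $1$ is dominant too and $m_1>0$, so $S(V)<S_0$. This inequality persists for slightly smaller $t$, whence $t^*<\bar t$. At $t=t^*$ a ground state exists although $S(V)=S_*$.
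\end{remark}

\section{Ground states in bounded domains}\label{s:bdd}

\begin{pfn}{Theorem \ref{t:bdd}}
Translate so that $a_j=0$, and take $h=h_j$, $\beta=2$, $W=(W_j+\lambda)\mathbf 1_\Omega$. Fix $\eta\in C_c^\infty(\Omega)$ equal to $1$ near $0$. For $v$ with $\|v\|_\Omega:=\|v\|_W+\|(1-\eta)v\|<\infty$, put
$$
T_\Omega(v):=\sup\Big\{\int Wu^2-\Q_h(u-v):\ u=\eta v+y,\ y\in H^1_0(\Omega)\Big\}.
$$
If $\nu<1$, then $m_j^\Omega=T_\Omega(\Gamma)$. The quantity to be maximized equals
\begin{equation}\label{eq:TO}
\int W\eta^2v^2-\Q_h\big((1-\eta)v\big)+2\int W\eta vy+2\Q_h\big((1-\eta)v,y\big)-\Q^W(y).
\end{equation}
Hence $T_\Omega$ is a quadratic form bounded by $C\|v\|_\Omega^2$, and the maximizer satisfies $\|y\|\leq C\|v\|_\Omega$. We check that the lemmas of Section \ref{s:int} hold with $T_\Omega$ and $\|\cdot\|_\Omega$ in place of $T_W$ and $\|\cdot\|_W$.

If $v=Gf$ and $u\in H^1_0(\Omega)$, then
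$$
2\int fu-\Q^W(u)=\int fv+\int Wu^2-\Q_h(u-v).
$$
This gives Lemma \ref{l:dual} with $u\in H^1_0(\Omega)$. Clearly $\|v\|_\Omega\leq C\|v\|$, and Lemma \ref{l:bound} carries over by \eqref{eq:outer}. If $\nu\geq1$, then \eqref{eq:TO}, \eqref{eq:outer} and the last estimate in the proof of Lemma \ref{l:exp} give $T_\Omega(\phi_\mu)=\int W\phi_\mu^2+o(\ell(\mu))$. If $\nu<1$, put $d^\mu=\mu^{-\nu}\phi_\mu-c_\phi\Gamma$. By \eqref{eq:asy}, $d^\mu\to0$ locally uniformly in $\R^N\setminus\{0\}$, and there
$$
|\Delta d^\mu+V_hd^\mu|\leq C\mu^{\nu(2^*-2)}\Gamma^{2^*-1}.
$$
So \eqref{eq:ims} with $\zeta=1-\eta$ gives $\|(1-\eta)d^\mu\|\to0$. Hence $\|d^\mu\|_\Omega\to0$ and $T_\Omega(\phi_\mu)=(c_\phi^2m_j^\Omega+o(1))\ell(\mu)$.

The proofs of Proposition \ref{p:key}(i) and of Theorems \ref{t:exist} and \ref{t:sharp} use no other property of $T_W$ and $\|\cdot\|_W$. The bound $S_\Omega(V+\lambda)\leq\min_{j\leq k}S(h_j)$ and Lemma \ref{l:cc}(ii) hold in $H^1_0(\Omega)$ with the same proofs, omitting $\chi_\infty$. The theorem follows.
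\end{pfn}

\begin{pfn}{Corollary \ref{c:GR}}
Here $h\equiv\gamma$, $\nu<1$ and $S_0<S$. Let $\lambda_1(\omega)$ be the minimum of $\Q_h(u)/\int u^2$ over $H^1_0(\omega)\setminus\{0\}$. Fix a unit vector $e$ and let $B$ be the unit ball centered at $e$, so that $0\in\partial B$. Using the first eigenfunction of $B$ and density, we find $\lambda_0\in(0,\lambda_1(B))$ and a normalized $\varphi\in C_c^\infty(B)$ with $\Q_h(\varphi)-\lambda_0\int\varphi^2<S_0$. By Rellich's theorem and the weak lower semicontinuity of $\Q_h$, a slightly larger concentric ball $B'$ still has $\lambda_1(B')>\lambda_0$.

Let $\Omega_\e$ be the unit ball centered at $(1-\e)e$. For small $\e>0$ it contains $0$ and the support of $\varphi$, and it lies in $B'$. So the form with $\lambda=\lambda_0$ is positive definite on $H^1_0(\Omega_\e)$, and $0\leq\lambda^*<\lambda_0$.

We claim that $m_1^{\Omega_\e}\to-\infty$ as $\e\to0$, for $\lambda=\lambda_0$. Fix $\eta\in C_c^\infty(B')$ equal to $1$ near $0$. Every competitor in the definition of $m_1^{\Omega_\e}$ has the form $\eta\Gamma+y$ with $y\in H^1_0(B')$. By \eqref{eq:TO}, written for $B'$, its value is at most $C-c\|y\|^2$, with $C,c>0$ independent of $\e$. Since $y=-\eta\Gamma$ outside $\Omega_\e$, Hardy's inequality gives
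$$
\|y\|^2\geq c\int_{x\cdot e<-\e}\frac{\eta^2\Gamma^2}{|x|^2}\longrightarrow\infty\quad\text{as }\e\to0,
$$
and the claim follows.

Fix $\e$ small, so that $m_1^{\Omega_\e}<0$ for $\lambda=\lambda_0$. Take $s_n\downarrow\lambda^*$ in $(\lambda^*,\lambda_0)$ and normalized $u_n\in H^1_0(\Omega_\e)$ with $\Q_h(u_n)-s_n\int u_n^2<S_0$. The same inequality holds with $\lambda_0$ in place of $s_n$. So $\{u_n\}$ is bounded and, by Theorem \ref{t:bdd}, no subsequence concentrates at $0$. The infimum at $\lambda=\lambda^*$ equals $S_0$, and $\{u_n\}$ is minimizing for it. By Lemma \ref{l:cc}(ii) in $H^1_0(\Omega_\e)$, a subsequence converges to a minimizer.
\end{pfn}

\end{document}
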